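# Exact asymptotics and Gaussian fluctuations of the Wulff droplet for polygonal Markov fields in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We study the length-interacting Arak–Surgailis polygonal Markov field at low temperature, given an excess of magnetisation in a disk of radius $L$. We determine the probability of the excess up to a factor $1+o(1)$, with an explicit prefactor. The result extends from typical fluctuations, through the threshold of droplet formation, to macroscopic droplets. A macroscopic droplet deviates from a circle on the scale $\sqrt L$, and the deviations converge to an explicit Gaussian process. The main tool is a decomposition of a contour into three arcs, each represented by a random walk tilted along the circle through the three cutting points.*

## 1 Introduction and main results

Polygonal Markov fields were introduced by Arak and developed by Arak & Surgailis [1]. Those with V-shaped nodes are isometry invariant gases of disjoint polygons. When length is strongly penalised they magnetise spontaneously, see Nicholls [13] and Schreiber [15].

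Schreiber [16] proved for these fields a phase separation theorem of Dobrushin–Kotecký–Shlosman type. He requires the magnetisation in a disk of radius $L$ to exceed its mean by at least $aL^2$, and large contours to stay away from the boundary. He finds the logarithm of the probability of this event with error $O(\sqrt L\log L)$ in terms of a finite-scale surface tension, and with error $o(L)$ in terms of the surface tension itself. He also shows that a single large contour appears, within Hausdorff distance $O(L^{3/4}\sqrt{\log L})$ of a circle. We know of no later improvement.

Here these estimates are replaced by asymptotic equalities and limit laws, and the boundary requirement is removed. We also treat the constraint that fixes the magnetisation within a bounded window, for every excess from $0$ to $aL^2$. Like [16], we work only at low enough temperatures and only with droplets that fit inside the disk.

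For the Ising model the droplet regime was analysed by Dobrushin, Kotecký & Shlosman [5] and Ioffe & Schonmann [11], and the threshold of droplet formation by Biskup, Chayes & Kotecký [2]. These results have logarithmic precision. The closest sharp results concern open interfaces. Dobrushin & Hryniv [4] found the Gaussian fluctuations of an Ising interface under an area constraint. Hryniv & Ioffe [10] found exact asymptotics for self-avoiding paths cutting a given area off a quadrant. For a different continuum droplet see den Hollander, Jansen, Kotecký & Pulvirenti [9]. The prefactor in Theorem 1.3 corresponds to the one predicted in nucleation theory by Günther, Nicole & Wallace [8] (the exponent) and Voloshin [18] (the constant), see also [12].

The proof has three ingredients:

- a renewal structure for interfaces, which combines the cone points of Ornstein–Zernike theory [3] with a splitting in the manner of Nummelin [14];
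- a local limit theorem for arcs under a slowly varying tilt, an idea taken from [4, 10];
- a cutting of the closed contour at three points, with the tilt adapted to their circumcircle. This removes the translation modes and the unstable dilation mode, and replaces skeleton estimates.

Throughout, $\beta$ is large and fixed, and $c,C$ are positive constants which may depend on it. We write $|\gamma|$ for length, $B_L$ for the centred disk of radius $L$, and $\rho_H$ for the Hausdorff distance.

### 1.1 Length-interacting polygonal Markov fields

Let $\mu$ be the invariant measure on lines, normalised as in [16], and put $b=\beta+2$. A *contour* is a simple closed polygon. The free contour measure is
$$\Theta(d\theta)=e^{-b|\theta|}\prod_i\mu(dl_i),$$
where the $l_i$ are the lines carrying the edges. In a bounded domain the field is the Poisson process of intensity $\Theta$ conditioned on its contours being disjoint. For large $\beta$ it has an isometry invariant thermodynamic limit $\mathcal A$ [15].

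Put $s(x)=1$ if an odd number of contours surround $x$, and $s(x)=-1$ otherwise. Let
$$M_L=\int_{B_L}s(x)\,dx,\qquad m=-\mathbb Es(0),\qquad \chi_j=\int \operatorname{cum}\big(s(0),s(x_2),\dots,s(x_j)\big)\,dx_2\cdots dx_j .$$
Here cum is the joint cumulant. We have $m\to1$ as $\beta\to\infty$, and we shall see that $\chi_2>0$. Put $\Sigma=\pi\chi_2L^2$.

For a closed set $U$ let $q(U)=\mathbb P(\mathcal A\cap U=\emptyset)$, and let $\mathbb P_U$ be the law of the field in which contours meeting $U$ are forbidden. The contours of $\mathcal A$ have intensity $\nu(d\theta)=q(\theta)\Theta(d\theta)$, and
$$\mathbb E\sum_{\theta\in\mathcal A}f(\theta,\mathcal A\setminus\theta)=\int\nu(d\theta)\,\mathbb E_\theta f(\theta,\cdot).\tag{1.1}$$
We write $\nu_0$ for the intensity per unit area, a measure on contours modulo translations.

The *radius* $r(\theta)$ is defined by $\operatorname{Area}(\operatorname{Int}\theta)=\pi r(\theta)^2$, and $\operatorname{bar}\theta$ is the barycentre of $\operatorname{Int}\theta$. The *profile* of $\theta$ is the compact set
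$$\mathcal X(\theta)=\Big\{\Big(\arg(z-\operatorname{bar}\theta),\ \sqrt{\tau/r(\theta)}\,\big(|z-\operatorname{bar}\theta|-r(\theta)\big)\Big):z\in\theta\Big\}\subset\mathbb S^1\times\mathbb R,$$
where $\tau$ is the surface tension defined below. Profiles are compared in the Hausdorff metric.

### 1.2 Graphical construction

The field is a stationary state of a birth and death process, constructed in [15] following Fernández, Ferrari & Garcia [7]. Contours are proposed with intensity $\Theta$ and live for exponential times. A proposal is accepted if it meets no living accepted contour. Its status is determined by its clan of ancestors, whose diameter has an exponential tail.

All the laws $\mathbb P_U$ are obtained in this way on one probability space. They are dominated by the Poisson process, and
$$|\mathbb E_Us(x)-\mathbb E_{U'}s(x)|\le Ce^{-cd}\quad\text{if $U$ and $U'$ agree within distance $d$ of $x$.}\tag{1.2}$$

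### 1.3 Surface tension

To a self-avoiding polygonal path $\gamma$ from the origin, with edge lengths $\lambda_i$ and directions $\phi_i$, assign the weight
$$W(d\gamma)=e^{-b|\gamma|}q(\gamma)\prod_i d\lambda_i\,d\phi_i\prod_i|\sin(\phi_{i+1}-\phi_i)| .$$
Let $Z(\gamma)=(Z^x,Z^y)$ be its displacement. For a unit vector $t$ put
$$\tau=\sup\Big\{\sigma:\int e^{\sigma t\cdot Z}dW<\infty\Big\}.$$
By isotropy $\tau$ does not depend on $t$.

This is the surface tension $\tau^{[\beta]}$ of [16]. That quantity is the decay rate of the weight $T(y)$ of paths joining circles of radius $\delta$ about $0$ and $y$. Integrating out the positions of the two ends gives
$$\int T(y)e^{p\cdot y}dy=4\delta^2e^{O(\delta|p|)}\int e^{p\cdot Z}dW,$$
so the two rates agree.

### 1.4 Main results

With independent standard normal variables $g_k,g_k'$, define the continuous process
$$G(\vartheta)=\sum_{k\ge2}\frac{g_k\cos k\vartheta+g'_k\sin k\vartheta}{\sqrt{\pi(k^2-1)}} .$$
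Call a contour *large* if it meets $B_{2L}$ and has diameter above $K\log L$, where $K$ is a sufficiently large constant.

**Theorem 1.1.** *Let $0<a<2\pi m$ and $\varrho=\sqrt{a/(2\pi m)}$. Then*
$$\mathbb P\big(M_L\ge-\pi mL^2+aL^2\big)\sim\frac{(1-\varrho)^2\sqrt\tau}{4\pi\varrho^{3/2}}\exp\Big(\frac{\pi\chi_2\tau^2}{8m^2\varrho^2}\Big)\sqrt L\;e^{-2\pi\tau\varrho L}.$$
*Given this event, with probability tending to one there is exactly one large contour $\theta$. The difference $r(\theta)-\varrho L$ is tight. The pair $(\operatorname{bar}\theta/L,\mathcal X(\theta))$ converges in law to a uniform point of $B_{1-\varrho}$ and an independent copy of the graph of $G$. In particular,*
$$\sqrt{\frac{\tau}{\varrho L}}\,\min_x\rho_H\big(\theta,x+\partial B_{\varrho L}\big)\ \Longrightarrow\ \min_{y\in\mathbb R^2}\max_\vartheta|G(\vartheta)-y_1\cos\vartheta-y_2\sin\vartheta| .$$

The last limit is almost surely positive and finite, so $\sqrt L$ is the exact order. The boundary requirement of [16] holds with conditional probability tending to one, so the probability considered there has the same asymptotics.

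For a general excess $v\ge0$ put
$$I(r)=2\pi\tau r+\frac{(v-2\pi mr^2)^2}{2\Sigma},\qquad v_c=3\pi m\Big(\frac{\tau\Sigma}{2\pi m^2}\Big)^{2/3}\asymp L^{4/3}.$$
For $v>2^{-1/3}v_c$ the function $I$ has one local minimum $R>0$. With $h_*=\tau/(2mR)$ it satisfies $v=2\pi mR^2+\Sigma h_*$. The difference $I(R)-I(0)$ decreases in $v$ and vanishes at $v_c$. Define
$$\Pi_0=\mathbf 1_{\{v\le1.1v_c\}}\,\frac1{\sqrt{2\pi\Sigma}}\exp\Big(-I(0)+\frac{\pi\chi_3L^2}{6}\Big(\frac v\Sigma\Big)^3\Big),$$
$$\Pi_1=\mathbf 1_{\{v\ge0.9v_c\}}\,\frac{(L-R)^2(\tau/R)^{3/2}}{2\sqrt{\Sigma I''(R)}}\exp\Big(-I(R)+\frac{\pi\chi_3L^2}{6}h_*^3\Big).$$

**Theorem 1.2.** *Fix $w>0$ and $a<2\pi m$. Uniformly in $0\le v\le aL^2$,*
$$\mathbb P\big(M_L+\pi mL^2\in[v,v+w)\big)\sim w(\Pi_0+\Pi_1).$$
*Given this event, the number of large contours equals $i\in\{0,1\}$ with probability $\Pi_i/(\Pi_0+\Pi_1)+o(1)$. Suppose that this probability stays away from zero for $i=1$, and condition also on the presence of the large contour $\theta$. Then $(r(\theta)-R)R/L$ is tight, and $(\operatorname{bar}\theta/(L-R),\mathcal X(\theta))$ converges to a uniform point of $B_1$ and an independent graph of $G$.*

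Both theorems rest on a result about one contour.

**Theorem 1.3.** *Fix $d>0$. As $R_0\to\infty$,*
$$\int_{\{R_0\le r(\theta)\le R_0+d\}}e^{2\pi\tau r(\theta)}\nu_0(d\theta)\sim\frac d{2\pi}\Big(\frac\tau{R_0}\Big)^{3/2}.$$
*Under the measure on the left, normalised, $\mathcal X(\theta)$ converges in law to the graph of $G$.*

Section 2 contains the basic energy bounds, and Section 3 treats the magnetisation of the small contours. Section 4 constructs the renewal structure, which is applied to arcs in Section 5. Theorem 1.3 is proved in Section 6, and the other two theorems in Section 7.

## 2 Exponential tightness bounds

### 2.1 Decorated paths

For lines crossing a given line, $\mu$ takes the form $|\sin(\phi'-\phi)|\,d\lambda\,d\phi'$. Under a weight $e^{-\sigma|\gamma|}$ each additional edge therefore costs at most $4/\sigma$. Rooting a contour at a vertex, we get for $\sigma>4$
$$\text{the mass per unit area of } e^{-\sigma|\theta|}\textstyle\prod_i\mu(dl_i)\text{ is at most }32\pi/(\sigma-4).\tag{2.1}$$

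We use the cluster expansion in the form given by Ueltschi [17, Theorem 1]. Let $\Theta'$ be an activity measure such that $\int e^{|\theta|}d\Theta'<\infty$ and
$$\int\mathbf 1_{\{\theta\cap\theta'\ne\emptyset\}}e^{|\theta'|}\Theta'(d\theta')\le|\theta|\quad\text{for all }\theta.$$
Then the logarithm of the hard-core partition function is $\sum_n\int\varphi\,d\Theta'^{\otimes n}$, where the Ursell functions $\varphi$ are supported on connected families, called clusters. Moreover,
$$\sum_{n\ge1}n\int|\varphi(\theta_1,\dots,\theta_n)|\,\Theta'(d\theta_2)\cdots\Theta'(d\theta_n)\le e^{|\theta_1|}.$$

Take $\Theta'=e^{b|\theta|/2}\Theta$ in bounded domains. By (2.1) and Poincaré's formula for the mean number of crossings, $\int\#(\theta'\cap\gamma)e^{|\theta'|}d\Theta'\le|\gamma|$ for every polygonal $\gamma$, once $b$ is large. A cluster has diameter at most half its total length. Passing to the whole plane, we obtain an isometry invariant signed measure $\Phi$ on clusters $\Gamma$ such that
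$$q(\gamma)=e^{-\Phi(N_\gamma>0)},\qquad\int N_\gamma(\Gamma)e^{b\operatorname{diam}\Gamma}|\Phi|(d\Gamma)\le|\gamma| .\tag{2.2}$$
Here $N_\gamma(\Gamma)$ counts the crossings of $\gamma$ by the contours of $\Gamma$.

By invariance and additivity, $\int N_\gamma\,d|\Phi|=\kappa|\gamma|$ for some $\kappa\le1$. We make the cluster weights positive as in [5]. The measure $\Xi_\gamma=N_\gamma|\Phi|-\mathbf 1_{\{N_\gamma>0\}}\Phi$ is nonnegative, and
$$q(\gamma)=e^{-\kappa|\gamma|}\sum_{n\ge0}\frac1{n!}\int d\,\Xi_\gamma^{\otimes n}.$$
Inserting this formula turns $W$ and $\nu$ into positive measures on *decorated* paths and contours $\omega=(\gamma,\{\Gamma_i\})$. We keep their names. The *size* of $\omega$ is $\|\omega\|=|\gamma|+\sum\operatorname{diam}\Gamma_i$.

A *state* is a pair $(z,\phi)$ of a point and a direction. On pairs consisting of an oriented line and a point on it, $\mu$ times length equals $dz\,d\phi$. So if $\omega$ is cut at a point chosen according to length, its weight factorises into the weights of the parts, integrated over $dz\,d\phi$. This holds provided the parts do not otherwise meet and no cluster meets both. The *pinned* measure is the density of $W$ with both end states prescribed. For paths with at least one vertex, it is obtained by integrating over the intermediate lines.

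By (2.2), integrating $e^{(b-7)\|\omega\|}$ over the decorations leaves a weight of at most $e^{-5|\gamma|}$. Since $4/5<1$,
$$\int e^{(b-7)\|\omega\|}dW\le C,\qquad\int e^{(b-7)\|\omega\|}d\nu_0\le C .\tag{2.3}$$
The first bound holds with either end state prescribed, and also for the pinned measure on paths with a vertex. It gives $\tau\ge b-7$. Undecorated single edges give $\tau\le b+1$.

### 2.2 Cut points

We use closed convex cones with apex $0$ and half-opening $75^\circ$ (*wide*) or $15^\circ$ (*narrow*). Let $\mathcal Y$ be such a cone. A point $z$ of $\gamma$ is a *$\mathcal Y$-cut point* if the following hold:

- $z$ lies on no cluster;
- the part of $\gamma$ before $z$, with the clusters meeting it, lies in $z-\mathcal Y$;
- the part after $z$, with the clusters meeting it, lies in $z+\mathcal Y$.

A decorated path from $z$ to $z'$ contained in $(z+\mathcal Y)\cap(z'-\mathcal Y)$ is a *bridge*. Bridges can be concatenated freely, and their cut points remain cut points.

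Let $\operatorname{cut}\omega$ be the length of the set of cut points. Call an edge *aligned* if its direction lies in $\mathcal Y$, at least $5^\circ$ from the boundary. Let $\operatorname{def}\omega$ be the total length of the other edges plus $\sum\operatorname{diam}\Gamma_i$.

**Lemma 2.1.** *For an absolute constant $C_0$ we have $\|\omega\|-\operatorname{cut}\omega\le C_0\operatorname{def}\omega$.*

**Proof.** Parametrise $\gamma$ by length. Let $\mathfrak d$ be Lebesgue measure on the non-aligned edges, plus an atom $\operatorname{diam}\Gamma_i$ at one crossing of each cluster.

Suppose that $\mathfrak d(J)\le\frac13|J|\sin5^\circ$ for every interval $J$ with endpoint $u$. Take the scalar product with the inner normal of either side of $\mathcal Y$. For the displacement from $\gamma(u)$ to a later point $\gamma(u')$, or to a cluster attached there, the product is at least
$$(u'-u)\sin5^\circ-2\mathfrak d[u,u']>0.$$
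The same argument applies backwards, so $\gamma(u)$ is a cut point. By the Hardy–Littlewood maximal inequality, the remaining $u$ have measure $O(\operatorname{def}\omega)$. $\Box$

Let $\mathcal Y$ be wide. A *tilt* is a vector field $p$ with $|p|\le b+2$ that points within $65^\circ$ of the axis. Write $p(\omega)=\int_\gamma p\cdot dz$. Then
$$p(\omega)\le(b+2)\big(\|\omega\|-(1-\cos5^\circ)\operatorname{def}\omega\big).$$
For large $b$, Lemma 2.1 therefore yields
$$p(\omega)+\|\omega\|-10\operatorname{cut}\omega\le(b-7)\|\omega\| .\tag{2.4}$$

## 3 Moderate deviations for cut-off ensembles

Call a contour *relevant* if its closed interior meets $B_L$. Let $U$ be empty or a contour of length $O(L)$. Put $f_U=-1$ inside $U$ and $f_U=1$ elsewhere. Then $M=\int_{B_L}f_Us$ is the magnetisation after $U$ has been added to the configuration.

Fix $\epsilon>0$. For $r\ge\epsilon L^{2/3}$ let $\mathbb P_{U,r}$ be $\mathbb P_U$ conditioned on the absence of relevant contours of radius above $r$. By (2.1) this conditioning changes probabilities by $O(e^{-cr})$. Hence, for a contour $\theta$,
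$$\mathbb E_{\theta,r}M=-\pi mL^2+2m\operatorname{Area}(\operatorname{Int}\theta\cap B_L)+\int_{B_L}f_\theta(\mathbb E_\theta s+m)\,dx+o(1).\tag{3.1}$$
By (1.2) the last integral is $O(1+|\theta|)$. Denote by $S(\theta)$ the same integral taken over $\mathbb R^2$. Put $M^\circ=M-\mathbb E_{U,r}M$.

**Lemma 3.1.** *We have $\chi_2>0$. Fix $w>0$. Uniformly in $U$, $r$, $y\in\mathbb R$ and $0\le h\le3\tau/(4mr)$,*
$$\mathbb P_{U,r}(M^\circ\ge y)\le Ce^{-hy+\Sigma h^2/2},\qquad\mathbb P_{U,r}\big(M^\circ\in[y,y+w)\big)\le CL^{-1}e^{-hy+\Sigma h^2/2}.\tag{3.2}$$
*If $y=\Sigma h+O(L)$, then*
$$\mathbb P_{U,r}\big(M^\circ\in[y,y+w)\big)\sim\frac w{\sqrt{2\pi\Sigma}}\exp\Big(-\frac{y^2}{2\Sigma}+\frac{\chi_3h^3}6\int_{B_L}f_U\Big).\tag{3.3}$$
*Given the event in (3.3), the probability that the configuration contains a large contour tends to zero.*

**Proof.** Let $\mathbb P^h$ be $\mathbb P_{U,r}$ tilted by $e^{hM}$. We adapt the area-interacting construction of [16, §1.2.2]. Adding an allowed contour $\theta$ changes $M$ by an amount $\delta M$ with $|\delta M|\le r|\theta|$. Also $hr\le0.8b$, because $\tau/(mb)\to1$ as $\beta\to\infty$.

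Propose contours with intensity $e^{0.8b|\theta|}\Theta$. Accept an allowed proposal disjoint from the living contours with probability $e^{h\delta M-0.8b|\theta|}$. This dynamics is reversible for $\mathbb P^h$. The decision depends only on contours $\theta'$ whose closed interior meets that of $\theta$. By (2.1), for large $b$, these satisfy
$$\int(1+|\theta'|)^2e^{|\theta'|}e^{0.8b|\theta'|}\Theta(d\theta')\le\tfrac12(1+|\theta|)^2 .$$
Clans are thus dominated by a subcritical branching process [7], and their diameters have exponential tails, uniformly in all parameters.

Consequently, joint cumulants of colours decay exponentially in the diameter of the set of points. Each cumulant of $M$ under $\mathbb P^h$ is therefore $O(L^2)$.

At $h=0$, compare with the unconditioned field. The effect of $U$ and of $\partial B_L$ decays exponentially with the distance from these curves, which have length $O(L)$. So the second and third cumulants are $\Sigma+O(L)$ and $\chi_3\int_{B_L}f_U+O(L)$. Since $h=O(L^{-2/3})$, Taylor's formula gives
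$$\log\mathbb E_{U,r}e^{hM^\circ}=\frac{\Sigma h^2}2+\frac{\chi_3h^3}6\int_{B_L}f_U+o(1),\tag{3.4}$$
$$\mathbb E^hM^\circ=\Sigma h+o(L),\qquad\operatorname{Var}^hM=\Sigma+o(L^2).$$

Call a unit lattice square in $B_L$, disjoint from $U$, *good* if exactly one contour meets it and that contour lies inside it. By Poisson domination, no contour meets a given square with probability at least $c$. Inserting one contour shows that the square is good with probability at least $c$. The number of good squares has variance $O(L^2)$, so it exceeds $cL^2$ with probability $1-O(L^{-2})$.

Condition on the set of good squares and on all other contours. The contours in the good squares are then independent, and each contributes $\pm2$ times its area to $M$. These areas have densities, uniformly comparable for small $h$. Hence $\operatorname{Var}^hM\ge cL^2$, which proves $\chi_2>0$. Also
$$|\mathbb E^he^{iuM}|\le e^{-cL^2\min(u^2,1)}+O(L^{-2}).$$

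The cumulant bounds give the central limit theorem under $\mathbb P^h$. Apply Fourier inversion to test functions with compactly supported Fourier transform, and approximate the indicator of an interval by such functions from above and below. This gives, uniformly in $y$,
$$\mathbb P^h\big(M^\circ\in[y,y+w)\big)=\frac w{\sqrt{2\pi\Sigma}}\Big(e^{-(y-\Sigma h)^2/(2\Sigma)}+o(1)\Big).$$
Undoing the tilt with (3.4) proves (3.2) and (3.3). Finally, for large $K$, Poisson domination bounds the $\mathbb P^h$-probability of a large contour by $L^{-2}=o(L^{-1})$. $\Box$

## 4 Random walk representation

Fix a wide cone $\mathcal Y$ whose axis is the $x$-axis. Put $\mathcal I=[20^\circ,40^\circ]$ and $\mathcal B=[1,2]\times[0,\frac1{10}]$.

### 4.1 Links and the mass gap

An edge of a bridge, other than the first and the last, is a *candidate* if:

- its vector $u$ lies in $\mathcal B$;
- both neighbouring edges have directions in $\mathcal I$;
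- no cluster meets it, and both its ends are cut points.

Let $\delta_-,\delta_+$ be the turning angles at its ends. Declare each candidate a *link*, independently, with probability
$$\epsilon_0|u|e^{(b+\kappa)|u|}/|\sin\delta_-\sin\delta_+|,$$
where $\epsilon_0>0$ is small enough for this to be at most $1$. A link then has weight $\epsilon_0\,du$, whatever its neighbours.

Every bridge splits uniquely as
$$\xi_0\,u_1\,\xi_1\cdots u_n\,\xi_n\tag{4.1}$$
into links $u_i$ and link-free bridges $\xi_i$, and its weight factorises. The only constraint is that the edges adjacent to links have directions in $\mathcal I$. Let $F$ be $W$ on bridges, multiplied by the probability that there is no link.

**Lemma 4.1.** *There is $c>0$ such that*
$$\int e^{p(\xi)+c\|\xi\|}dF\le C$$
*for every tilt with $|p|\le\tau$ and Lipschitz constant at most $c$, and for every initial state. The same bound holds for the pinned measure on bridges with a vertex.*

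**Proof.** *Straight bridges.* By (2.2), the clusters meeting both of two adjacent collinear segments have bounded $|\Phi|$-mass. So $\log q$ is additive on collinear segments up to a bounded error. A segment of length $\lambda$ therefore has total weight $\asymp e^{-\tau_s\lambda}$ for some $\tau_s$.

Suppose that its direction is within $10^\circ$ of the axis. Again by (2.2), the clusters violating the bridge condition have bounded $\Xi$-mass. So straight bridges carry a fixed fraction of this weight.

Concatenate such bridges alternately with undecorated edges having length in $[1,2]$ and direction in $\mathcal I$. For $\sigma<\tau$ the resulting geometric series for $\int e^{\sigma Z^x}dW$ converges. Hence
$$\int_{|\phi|\le10^\circ}\int_0^\infty e^{-(\tau_s-\sigma\cos\phi)\lambda}\,d\lambda\,d\phi\le C,$$
uniformly in $\sigma<\tau$. The integral is infinite at $\sigma=\tau_s$, so $\tau<\tau_s$.

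*Constant tilts.* Cut a bridge at the points of a Poisson process of rate $10$ on its cut points. Each piece acquires the factor $e^{-10\operatorname{cut}}$ and each cut the factor $10$. Now merge consecutive straight pieces. As kernels on states,
$$\mathrm{Id}+10\,W|_{\rm bridges}=\sum_{n\ge0}\mathsf S(\mathsf K\mathsf S)^n .$$
Here $\mathsf S=\mathrm{Id}+10W|_{\text{straight bridges}}$, and $\mathsf K$ is $10e^{-10\operatorname{cut}}W$ on bridges with a vertex.

Let $\mathsf K^0$ be $\mathsf K$ multiplied by the probability of no link. A candidate of a piece is a candidate of the whole, so $F\le\sum_n\mathsf S(\mathsf K^0\mathsf S)^n$.

There is $c_1>0$ such that $\mathsf S$ and $\mathsf K$ have bounded mass under the weight $e^{p(\omega)+c_1\|\omega\|}$, for all tilts with $|p|\le\tau$. For $\mathsf S$ this follows from $\tau<\tau_s$ and (2.2). For $\mathsf K$, and for its pinned version, it follows from (2.3) and (2.4).

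For constant $p$, insert $e^{p\cdot Z}$ in $\mathsf K\mathsf S$ and $\mathsf K^0\mathsf S$ and integrate out the displacement. This gives kernels $\mathsf T(\phi,\phi')$ and $\mathsf T^0(\phi,\phi')$ on the directions of $\mathcal Y$, with $\mathsf T\le C$. Undecorated paths of five edges whose middle edge is a link show that $\mathsf T-\mathsf T^0\ge c$. Thus $\mathsf T^0\le(1-c)\mathsf T$.

Put $a_n=\langle1,\mathsf T^n1\rangle$. Then $a_{2n+1}\ge ca_n^2$. If $|p|<\tau$, then $\sum a_n<\infty$, which forces $a_n\le1/c$ for all $n$. By continuity this also holds when $|p|=\tau$. So $\mathsf T^n1\le C$, and we can fix $n$ with $(\mathsf T^0)^n1\le\frac14$ for all these constant tilts.

*Varying tilts.* Consider $(\mathsf K^0\mathsf S)^n$ with weight $e^{p(\omega)+c\|\omega\|}$, where $c\le c_1/2$. For a large constant $\Lambda$, paths of size above $\Lambda$ contribute at most $\frac18$. On the other paths, freezing $p$ at the initial point and dropping $c\|\omega\|$ changes the weight by a factor of at most $e^{c\Lambda^2+c\Lambda}$. This is at most $2$ for small $c$. The total mass is therefore at most $\frac58$, and the series for $F$ converges geometrically. For the pinned bound, use the bounded density of the last factor $\mathsf K^0\mathsf S$. $\Box$

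Let $\omega^*$ be obtained from $\omega$ by reflecting through the midpoint of its ends and reversing the orientation. This map preserves weight, displacement, edge directions, bridges and links. In particular, Lemma 4.1 also holds with the final state prescribed.

### 4.2 Steps

A *step* is a pair $\zeta=u\xi$, where $\xi$ begins and ends with directions in $\mathcal I$. Let $H=\epsilon_0\mathbf 1_{\mathcal B}\,du\otimes F(d\xi)$ be its weight. Put
$$\hat H(p)=\int e^{p\cdot Z}dH,\qquad\hat g(p)=\epsilon_0\int_{\mathcal B}e^{p\cdot u}du .$$
Let $t$ be a unit vector within $65^\circ$ of the axis. By Lemma 4.1, $\hat H$ is analytic near $\tau t$. We claim that
$$\hat H(\tau t)=1.\tag{4.2}$$

Indeed, (4.1) gives $\hat H(\sigma t)<1$ for $0\le\sigma<\tau$. If $\hat H(\tau t)<1$, then bridges have finite weight under $e^{\sigma t\cdot Z}$ for some $\sigma>\tau$. Cut an arbitrary path at the first and last points of the Poisson process used above. The middle part is a bridge. The two end parts, and the paths with no Poisson point, have bounded weight by (2.3) and (2.4). This contradicts the definition of $\tau$.

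Let $\mathbf P_t$ be the law of independent steps with distribution $e^{\tau t\cdot Z}H$. Under it the $u_i$ and $\xi_i$ are all independent, sizes have exponential tails, and $\xi_i^*$ has the law of $\xi_i$. Differentiating (4.2) twice in the angle of $t$ gives
$$\bar Z:=\mathbf E_tZ=|\bar Z|\,t,\qquad\mathbf E_t(Z\cdot t^\perp)^2=|\bar Z|/\tau .\tag{4.3}$$

### 4.3 Amplitudes

Let $\mathcal K\subset\mathcal Y$ be the narrow cone with axis at $60^\circ$, or the one with axis at $-60^\circ$. Let $t$ be within $2^\circ$ of that axis, and let $\phi\in\mathcal K$. Define
$$A(t,\phi)=\int e^{\tau t\cdot Z(\xi_0)}\,\mathbf P_t(\xi_0\zeta_1\zeta_2\cdots\subset\mathcal K)\,F(d\xi_0),$$
where $\xi_0$ starts in the state $(0,\phi)$ and ends with a direction in $\mathcal I$. Put
$$\mathfrak a(t,\phi)=A(t,\phi)\sqrt{\hat g(\tau t)/|\bar Z|},\qquad\rho(t)=\int_{\mathcal K}\mathfrak a(t,\phi)^2d\phi .$$
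These functions are bounded. Also $\rho>0$: the piece $\xi_0$ can end deep inside $\mathcal K$, and the walk drifts along $t$.

**Lemma 4.2.** *(a) For a two-sided sequence of steps under $\mathbf P_t$, the mean length of the $\mathcal K$-cut points in one step is $|\bar Z|\rho(t)$.*

*(b) Up to null sets of $\phi$, the function $\mathfrak a(t,\cdot)$ is the same for both wide cones whose axes make the angle $60^\circ$ with that of $\mathcal K$.*

**Proof.** (a) A link does not have its direction in $\mathcal K$. So a $\mathcal K$-cut point lies inside a piece $\xi$ and splits it into two link-free bridges. Its future contributes $A(t,\phi)$. By the symmetry $*$, so does its past. By (4.2) the law of $\xi$ carries the normalising factor $\hat g$. The mean length is therefore $\hat g\int A^2d\phi$.

(b) Consider the $\mathcal K$-bridges whose first and last directions lie in a set $J$, weighted by $e^{\tau t\cdot Z}W$. Those with $n$ links have mass tending to $\hat g(\int_JA\,d\phi)^2$, because the two cone conditions decouple as $n\to\infty$. On them $t\cdot Z\ge cn$, and $t\cdot Z/n\to|\bar Z|$ in measure. Hence
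$$\lim_{\epsilon\downarrow0}\ \epsilon\int e^{(\tau-\epsilon)t\cdot Z}dW=\Big(\int_J\mathfrak a(t,\phi)\,d\phi\Big)^2,$$
where the integral on the left runs over these bridges. The left side involves neither $\mathcal Y$ nor the links. $\Box$

## 5 Bridges along a circular arc

In this section and the next, $R$ denotes the radius of a circle. Parametrise its lower part by $x=R\sin\psi$ and $y_R(x)=-R\cos\psi$, with tangent $t(x)=(\cos\psi,\sin\psi)$.

Fix $\psi_0,\psi_1$ within $2^\circ$ of $-60^\circ,60^\circ$ respectively, and put $\alpha=\psi_1-\psi_0$. Let $z_0,z_1$ be the corresponding points, $x_0,x_1$ their abscissae and $t_0,t_1$ the tangents. Let $\mathcal K_0,\mathcal K_1$ be the two narrow cones of Subsection 4.3, and fix $\phi_i\in\mathcal K_i$.

Use the tilt $p=\tau t(x)$, kept constant beyond $\psi=\pm65^\circ$. Let $Q$ be the measure $e^{p(\omega)}W$ on bridges pinned at $(z_0,\phi_0)$ and $(z_1,\phi_1)$. Let $V=-\int_\gamma(y-y_R(x))\,dx$ be the signed area between the bridge and the arc. Integration by parts gives
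$$p(\omega)=\tau R\alpha+\tau V/R .\tag{5.1}$$

We need the following notation.

- Put $\ell=\lceil\log^2R\rceil$ and $k=\ell^4$. A quantity is *negligible* if it is $O(R^{-N})$ for every $N$.
- $Q'$ is the restriction of $Q$ to bridges with at least $cR$ links and with all $\|\xi_i\|\le\ell$, where $c$ is small.
- The *head* consists of $\xi_0$ and the next $k$ steps. The *tail* consists of $u_n\xi_n$ and the preceding $k$ steps.
- $E$ is the event that the head lies in $z_0+\mathcal K_0$ and the tail in $z_1-\mathcal K_1$.
- $\Delta(x)$ interpolates linearly the values of $y-y_R(x)$ at $z_0$ and at the ends of the $\xi_i$.

Finally, put
$$n_R(\psi)=-\sqrt{\tau/R}\,\cos\psi\;\Delta(R\sin\psi),\qquad\tilde V=\sqrt\tau R^{-3/2}V .$$
Let $\mathsf n$ be the centred Gaussian process on $[\psi_0,\psi_1]$ with covariance
$$\sin(\psi-\psi_0)\sin(\psi_1-\psi')/\sin\alpha\qquad(\psi\le\psi').$$
This is the Dirichlet Green function of $-\partial^2-1$.

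**Lemma 5.1.** *(a) The mass of $Q-Q'$ is negligible. The mass of $Q'$, and the density of $\tilde V$ under $Q'$, are at most $CR^{-1/2}$. These bounds are uniform in $\psi_i,\phi_i$.*

*(b) Under $\sqrt{R/\tau}\,\mathbf 1_EQ'$, the law of $n_R$ converges weakly in $C[\psi_0,\psi_1]$ to*
$$\frac{\mathfrak a(t_0,\phi_0)\,\mathfrak a(t_1,\phi_1)}{\sqrt{2\pi\sin\alpha}}\times\text{law of }\mathsf n .$$
*If the measure is weighted by $\exp(i\sum_jc_jn_R(\psi'_j))$, the density of $\tilde V$ converges uniformly to the correspondingly weighted density of $\int\mathsf n$.*

*(c) Let $Y$ be a translation invariant function of $2k+1$ consecutive steps, bounded by a power of $\ell$. Let $Y_i$ be its value on the steps centred at step $i$. Outside a set of negligible $Q'$-mass, the following hold.*

- *The increment of $\Delta$ over any $j$ consecutive steps is at most $C\ell^{3/2}\sqrt j$.*
- *For every interval $J\subset[x_0,x_1]$, summing over the steps that start in $J$ and lie outside the head and tail,*
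$$\sum_iY_i=\int_J\frac{\mathbf E_{t(x)}Y}{\mathbf E_{t(x)}Z^x}\,dx+O(R^{2/3}).\tag{5.2}$$

**Proof.** *Step 1: a Markov chain.* Put $\mathsf z(x)=\mathbf E_{t(x)}Z^x$ and $D(x)=(\hat g(p(x))/\mathsf z(x))^{1/2}$. We claim that, for steps starting at abscissa $x$,
$$\int_{\{\|\xi\|\le\ell\}}e^{p(\zeta)}\,\frac{D(x+Z^x)}{D(x)}\,H(d\zeta)=1+O(\ell^4/R^2).\tag{5.3}$$

Expand in $p'=p'(x)=O(1/R)$. By (4.2) the term of order zero is $1$. The term of order one is
$$p'\cdot\mathbf E\int_\zeta\tilde x\,dz+\mathsf z\,(\log D)',$$
where $\tilde x$ is the abscissa measured from the start of the step and $\mathbf E=\mathbf E_{t(x)}$.

Let $X$ be the displacement of $\xi$. Measuring $\tilde x$ from the start of $\xi$, the symmetry $*$ gives $\mathbf E\int_\xi\tilde x\,dz=\frac12\mathbf E[X^xX]$. Therefore
$$\mathbf E\int_\zeta\tilde x\,dz=\tfrac12\mathbf E[Z^xZ]+\tfrac12\big(\mathbf Eu^x\,\mathbf EX-\mathbf EX^x\,\mathbf Eu\big).$$
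Now $p'\cdot\mathbf E[Z^xZ]=\mathsf z'$. Since $p'\cdot\bar Z=0$, we also have $p'\cdot\mathbf Eu=-p'\cdot\mathbf EX=(\log\hat g)'$. Thus
$$p'\cdot\mathbf E\int_\zeta\tilde x\,dz=\tfrac12\mathsf z'-\tfrac12\mathsf z(\log\hat g)'=-\mathsf z(\log D)'.$$
The first order term vanishes, which proves (5.3).

The normalised integrand in (5.3) defines a Markov chain of steps. Each step advances the abscissa by at least $1$, so a bridge has at most $2R$ steps. Hence a string of steps from $x$ to $x'$ has weight $(1+o(1))D(x)/D(x')$ times its probability. Moreover, $j$ steps started at $x$ are within $O(j^2\ell^2/R)$ of $\mathbf P_{t(x)}$ in total variation.

Consider the last part $u_n\xi_n$ of a bridge, starting at abscissa $x$. Its weight is at most $Ce^{-c(x_1-x)}$, whether we pin its endpoint or only the abscissa of the endpoint. This follows from Lemma 4.1 and the bounded density of the link.

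Summing over $n$ gives a *transfer principle* for bridges with all $\|\xi_i\|\le\ell$. If the first $n-1$ steps of every bridge in a set force an event of the chain, then the set has mass at most $C$ times the probability of that event.

Bridges with some $\|\xi_i\|>\ell$ have mass $O(R^2e^{-c\ell})$, by Lemma 4.1 and (5.3). For link-free bridges we use here the pinned bound of that lemma. The chain is exponentially unlikely to cover the arc in fewer than $cR$ steps. So $Q-Q'$ is negligible.

*Step 2: concentration.* The increments of $\Delta$ are $O(\ell)$. By (4.3), up to errors $O(\ell^C/R)$, their conditional means vanish and their conditional variances equal $\mathsf z/(\tau\cos^3\psi)$. Azuma's inequality gives the first assertion of (c) for the chain, with probability $1-O(R^2e^{-c\ell})$.

For (5.2), let $t$ be the tangent at the start of step $i-k$, and consider
$$Y_i-\frac{\mathbf E_tY}{\mathbf E_tZ^x}\,Z^x(\zeta_i).$$
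Given the steps before $i-k$, this has conditional mean $O(\ell^C/R)$. Apply Azuma's inequality to each residue class of $i$ modulo $2k+1$. Outside a negligible event, all partial sums are $O(R^{2/3})$. The subtracted terms form a Riemann sum for the integral in (5.2), whose integrand has Lipschitz constant $O(\ell^C/R)$. The transfer principle now proves (c).

*Step 3: a central limit theorem.* By (5.2) for $Y=1$, the conditional variances accumulated up to abscissa $R\sin\psi$ sum to
$$\int\frac{dx}{\tau\cos^3\psi}+o(R)=\frac R\tau(\tan\psi-\tan\psi_0)+o(R).$$
By the martingale invariance principle, under the chain $\sqrt{\tau/R}\,\Delta(R\sin\psi)$ converges to $\mathsf B(\psi)$. Here $\mathsf B$ is Brownian motion at time $\tan\psi-\tan\psi_0$.

Define $\tilde Q$ like $Q'$, but with the final ordinate left free. In the event $E$, the tail condition now refers to the actual endpoint. We claim that, for bounded uniformly continuous $f$,
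$$\int_Ef\big(\sqrt{\tau/R}\,\Delta(R\sin\cdot)\big)\,d\tilde Q\longrightarrow\frac{\mathfrak a(t_0,\phi_0)\,\mathfrak a(t_1,\phi_1)}{\sqrt{\cos\psi_0\cos\psi_1}}\,\mathbb Ef(\mathsf B).\tag{5.4}$$

The head has size $O(k\ell)$, and its weight on $E$ tends to $A(t_0,\phi_0)$. After the head, run the chain until it passes $x_1-R^{1/10}$. This contributes $D(x_0)/D(x_1)\cdot\mathbb Ef(\mathsf B)$ in the limit.

On the remaining stretch $\Delta$ changes by $o(\sqrt R)$, and freezing $p$ at $\tau t_1$ changes weights by a factor $1+o(1)$. The weight of the steps leading to the start of the tail is then a renewal density, evaluated at a distance tending to infinity. The increments $Z^x$ have a bounded, exponentially decaying density. So the renewal density tends to $1/\mathsf z(x_1)$, by the renewal density theorem [6, XI.3].

By the symmetry $*$, the weight of the tail on $E$ tends to $\hat g(\tau t_1)A(t_1,\phi_1)$. The product of these factors is
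$$A(t_0,\phi_0)D(x_0)\,A(t_1,\phi_1)D(x_1)\,\mathbb Ef(\mathsf B).$$
Since $\mathsf z=|\bar Z|\cos\psi$, this is (5.4).

*Step 4: local estimates.* Under $\tilde Q$, condition on everything except the ordinates $u_i^y$ of the links outside the head and tail. As $p$ depends only on $x$, these ordinates are independent. Their densities are proportional to $e^{\sigma_iy}$ on $[0,\frac1{10}]$, with $|\sigma_i|\le\tau$. Their characteristic functions at $\lambda$ are therefore bounded by $(1+c\lambda^2)^{-1/2}$.

The quantities $\Delta$ and $V$ are affine in these ordinates. In the expression
$$\lambda\sqrt{\tau/R}\,\Delta(x_1)+\lambda'\tilde V+\sum_j c_jn_R(\psi_j'),$$
the coefficient of $u_i^y$ is
$$\sqrt{\tau/R}\,\big(\lambda-\lambda'(x_1-\bar x_i)/R+O(1)\big),$$
where $\bar x_i$ is the abscissa of the midpoint of the link.

There are at least $cR$ such midpoints, and they are $1$-separated. So for large $|(\lambda,\lambda')|$, at least half of the coefficients exceed $c|(\lambda,\lambda')|/\sqrt R$ in modulus. The Fourier transform under $\tilde Q$, with or without the factor $\mathbf 1_E$, is thus at most $C(1+\lambda^2+\lambda'^2)^{-2}$.

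The measure $Q'$ is the density of $\tilde Q$ at $\Delta(x_1)=0$. Fourier inversion, in $\lambda$ alone or in both variables, gives the bounds in (a). Next, $V=-\int\Delta\,dx+O(R\ell^2)$, so (5.4) gives pointwise convergence of the transforms. By dominated convergence, the densities converge uniformly.

The variable $\mathsf B(\psi_1)$ has variance $\sin\alpha/(\cos\psi_0\cos\psi_1)$. Given $\mathsf B(\psi_1)=0$, the process $-\cos\psi\,\mathsf B(\psi)$ has the law of $\mathsf n$. This proves (b), except for tightness.

For tightness, let $J$ be an interval of length $\delta R$, with $\delta$ small. Repeat the density bound using only links away from $J$, and then apply the transfer principle to $\tilde Q$. This bounds $\sqrt R\,Q'(\operatorname{osc}_J\Delta>\epsilon\sqrt R)$ by $C$ times the probability that the chain oscillates on $J$ by more than $\epsilon\sqrt R/2$. In the limit this is at most $Ce^{-c\epsilon^2/\delta}$. Summing over $O(1/\delta)$ intervals proves tightness. $\Box$

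## 6 The intensity of large contours

We prove Theorem 1.3, together with the following addition. Under the normalised measure of that theorem,
$$S(\theta)/R_0\to0\quad\text{in probability.}\tag{6.1}$$

### 6.1 Junctions

Orient contours anticlockwise. For $j\in\mathbb Z/3$ put $\vartheta_j^0=120^\circ j$. Let $\mathcal K_j$ be the narrow cone with axis $\vartheta_j^0+90^\circ$, and $\mathcal Y_j$ the wide cone with axis $\vartheta_j^0+150^\circ$. Then $\mathcal Y_j\supset\mathcal K_j\cup\mathcal K_{j+1}$.

Let $\omega$ be a decorated contour of radius $r$. A point $z$ of the contour is a *junction of type $j$* if:

- $\arg(z-\operatorname{bar}\theta)$ is within $1^\circ$ of $\vartheta_j^0$;
- its edge has direction in $\mathcal K_j$, and $z$ lies on no cluster;
- within distance $r/10$ of $z$, all of $\omega$ lies in $(z+\mathcal K_j)\cup(z-\mathcal K_j)$.

Let $N_j$ be the length of the set of these junctions. A triple of junctions $z_1,z_2,z_3$, one of each type, is *good* if:

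- it cuts $\omega$ into three $\mathcal Y_j$-bridges sharing no cluster;
- its circumradius lies in $[r/2,2r]$;
- its polar angles about the circumcentre are within $2^\circ$ of the $\vartheta_j^0$.

**Lemma 6.1.** *There is an absolute constant $\eta>0$ such that, if $\|\omega\|\le(1+\eta)2\pi r$, then $N_j\ge r/100$ for each $j$ and every triple of junctions is good.*

**Proof.** We follow Hurwitz's proof of the isoperimetric inequality. Parametrise the contour at constant speed as $\gamma(\vartheta)=\sum c_ne^{in\vartheta}$. Then
$$\sum n^2|c_n|^2\le(1+\eta)^2r^2,\qquad\sum n|c_n|^2=r^2.$$
Hence $\sum_{n\ne0,1}n^2|c_n|^2=O(\eta r^2)$. After a shift of the parameter,
$$\|\gamma-\operatorname{bar}\theta-re^{i\vartheta}\|_\infty+\|\gamma'-ire^{i\vartheta}\|_2=O(\sqrt\eta\,r).$$
By the isoperimetric inequality, the cluster diameters sum to at most $2\pi\eta r$.

Consider the subpath $|\vartheta-\vartheta_j^0|\le8^\circ$ with its clusters. Relative to $\mathcal K_j$ its defect is $O(\eta r)$. By Lemma 2.1, all but $O(\eta r)$ of its length consists of $\mathcal K_j$-cut points. Those in the $1^\circ$ window are junctions, because the rest of $\omega$ is at distance at least $(2\sin3.5^\circ-O(\sqrt\eta))r>r/10$ from them. This gives $N_j\ge r/100$.

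Now take a triple of junctions. By self-avoidance, the path leaving $z_j$ stays in $z_j+\mathcal K_j$ until it is at distance $r/10$. Clusters attached to it within distance $r/20$ lie in that cone too. The rest of the arc up to $z_{j+1}$, with its clusters, lies in $z_j+\mathcal Y_j$ by the uniform closeness to a circle. The same holds backwards from $z_{j+1}$.

No cluster meets two arcs. Near a junction the two cones prevent it, and elsewhere the arcs are too far apart. The conditions on the circumcircle follow from the uniform closeness. $\Box$

Take $\beta$ so large that $(b-7)(1+\eta)>b+1$. By (2.3) and $\tau\le b+1$, contours violating the hypothesis of Lemma 6.1 contribute $O(e^{-cR_0})$ to the integral in Theorem 1.3.

### 6.2 Decomposition into three arcs

Fix a small $c_0>0$. Integrate $1/\prod_j\max(N_j,c_0R_0)$ over all good triples, with respect to length. The result is at most $1$ for every contour, and it equals $1$ in the situation of Lemma 6.1. We may therefore insert this integral.

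Describe a triple by its circumcentre $\mathbf c$, its circumradius $R$ and its polar angles $\vartheta_j$. Put $\alpha_j=\vartheta_{j+1}-\vartheta_j$. The tangential displacement of $z_j$ is $R\,d\vartheta_j$ and its normal displacement is $dR+e^{i\vartheta_j}\cdot d\mathbf c$, up to a triangular change of variables. This gives the Blaschke–Petkantschin formula
$$dz_1dz_2dz_3=R^3\Big(\sum_j\sin\alpha_j\Big)\,d\mathbf c\,dR\,d\vartheta_1d\vartheta_2d\vartheta_3 .$$

Let $Q_j$ be the measure of Section 5 for the $j$-th arc, in rotated coordinates. We have $\pi r^2=\pi R^2+\sum V_j$. By (5.1) the three tilts sum to $\pi\tau R+\pi\tau r^2/R$. Subtracting this from $2\pi\tau r$ leaves $-\pi\tau(R-r)^2/R$.

For a bounded translation invariant $f$, the integral of $fe^{2\pi\tau r}$ over $\{R_0\le r\le R_0+d\}$ therefore equals, up to $O(e^{-cR_0})$,
$$\int R^3\Big(\sum_j\sin\alpha_j\Big)dR\prod_jd\vartheta_j\,d\phi_j\int\frac{\mathbf 1_{\rm good}\,\mathbf 1_{\{R_0\le r\le R_0+d\}}}{\prod_j\max(N_j,c_0R_0)}\,e^{-\pi\tau(R-r)^2/R}\,f\prod_jdQ_j .\tag{6.2}$$

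By Lemma 5.1(a) we may replace $Q_j$ by $Q_j'$. Put $R=R_0+y\sqrt{R_0/\tau}$. The constraint on $r$ confines $\sum\tilde V_j$ to an interval of length $O(R_0^{-1/2})$. So the inner integral is at most $CR_0^{-5}e^{-cy^2}$. After multiplication by $R_0^{3/2}$, dominated convergence applies to (6.2), and we may fix $y$, the $\vartheta_j$ and the $\phi_j$.

### 6.3 Laws of large numbers

Discard the negligible sets of Lemma 5.1(c), for the functions $Y$ specified below. Each bridge is then within $O(\ell^{3/2}\sqrt R)$ of its arc. Since $\ell^{3/2}\sqrt j=o(j)$ for $j\ge k$, any chord spanning at least $k$ steps has the direction of the corresponding chord of the circle, up to $o(1)$.

This has two consequences. First, apart from a null set of angles and for large $R$, the three bridges form a contour with a good triple exactly when $|\vartheta_j-\vartheta_j^0|<1^\circ$ for all $j$ and $E$ holds for each bridge. Second, consider a point of the $j$-th window outside the heads and tails. It is a junction exactly when it is a $\mathcal K_j$-cut point of the $2k+1$ surrounding steps.

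Let $Y$ be the length of such cut points in the central step. Here and below we set $Y=0$ if one of the pieces has size above $\ell$. By Lemma 4.2(a), $\mathbf E_tY\to|\bar Z|\rho(t)$ boundedly. By Lemma 4.2(b), the arcs on the two sides of $z_j$ give the same function $\rho$. We write it as $\rho_j(\vartheta)$ in terms of the polar angle. Then (5.2) yields
$$N_j/R\to\int_{|\vartheta-\vartheta_j^0|<1^\circ}\rho_j(\vartheta)\,d\vartheta .\tag{6.3}$$
We choose $c_0$ smaller than these three limits.

Next we treat $S(\theta)$. For a two-sided path $\gamma$ under $\mathbf P_t$, integrate $\pm(\mathbb E_\gamma s+m)$ over the vertical strip spanned by one step $\zeta$. Take the sign $-$ above $\gamma$ and the sign $+$ below it. By (1.2) and the cone conditions, the result is $O(\|\zeta\|^2)$.

Its mean is zero. Indeed, split the strip into the part spanned by $u$ and the part spanned by $\xi$. Point reflection about the centre of either piece preserves the law of the path seen from that piece, preserves its strip, and exchanges the two sides.

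Let $Y$ be the same integral, restricted to points within distance $\ell$ of the path and computed from $2k+1$ steps. By (1.2), $\mathbf E_tY=o(1)$. Again by (1.2), $S(\theta)$ is the sum of the $Y_i$ over the three arcs, up to an error $O(\ell^C)$ from the neighbourhoods of the three cutting points. So (5.2) gives $S(\theta)=o(R)$. Once the order of (6.2) is established below, this proves (6.1).

### 6.4 The Gaussian integral

Let $\mathsf n$ now denote the process on the whole circle made of three independent processes from Lemma 5.1, vanishing at the $\vartheta_j$. Put $\bar{\mathsf n}=\frac1{2\pi}\int\mathsf n$. The constraint on $r$ places $\frac1{2\pi}\sum\tilde V_j$ in an interval of length $(1+o(1))\,d\sqrt{\tau/R}$, located at $-y+o(1)$.

Lemma 5.1(b) gives convergence of the finite-dimensional distributions under this constraint: use the density statement for one arc and weak convergence for the other two. Tightness persists, because an exceptional event for one arc can be combined with the density bound for another.

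To first order, the radial deviation of the contour from the circumcircle is $\sqrt{R/\tau}\,n_R$. Passing to the radius $r$ and to the barycentre removes its Fourier modes $0$ and $\pm1$. Denote the removal of these modes by $\mathcal P$.

Let $f$ be a bounded continuous function of the profile. The integral over $\phi_j$ produces $\int\mathfrak a^2d\phi_j=\rho_j(\vartheta_j)$. Using (6.3) and integrating over $y$, we find that (6.2), divided by $d(\tau/R_0)^{3/2}$, converges to
$$\int\prod_j\frac{\rho_j(\vartheta_j)\,d\vartheta_j}{\int\rho_j}\;\frac{\sum_j\sin\alpha_j}{\prod_j\sqrt{2\pi\sin\alpha_j}}\;\mathbb E\big[e^{-\pi\bar{\mathsf n}^2}f(\operatorname{graph}\mathcal P\mathsf n)\big].\tag{6.4}$$
The integrals run over the $1^\circ$ windows.

Put $T=\sum_j\tan(\alpha_j/2)$. Solving $-g''-g=1$ on each arc with zero boundary values gives
$$\operatorname{Var}\int\mathsf n=\sum_j\big(2\tan(\alpha_j/2)-\alpha_j\big)=2T-2\pi .$$
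Hence $\mathbb Ee^{-\pi\bar{\mathsf n}^2}=\sqrt{\pi/T}$. Since $\sum\alpha_j=2\pi$, we have
$$T=\prod_j\tan(\alpha_j/2),\qquad\sum_j\sin\alpha_j=4\prod_j\sin(\alpha_j/2).$$
Therefore
$$\frac{\sum_j\sin\alpha_j}{\prod_j\sqrt{2\pi\sin\alpha_j}}\sqrt{\frac\pi T}=\frac1{2\pi},$$
whatever the angles.

Finally, weight the law of $\mathsf n$ by $e^{-\pi\bar{\mathsf n}^2}$ and normalise. The result is Gaussian. Its Cameron–Martin space is $\{n\in H^1:n(\vartheta_j)=0\text{ for all }j\}$, with squared norm
$$\int(n'^2-n^2)+2\pi\bar n^2=\pi\sum_{i\ge2}(i^2-1)(a_i^2+b_i^2).$$
Here $a_i,b_i$ are the Fourier coefficients of $n$. A function in the span of $1,\cos,\sin$ can take any prescribed values at three distinct angles, in exactly one way. So $\mathcal P$ maps this space isometrically onto the Cameron–Martin space of $G$. Thus $\mathcal P\mathsf n$ has the law of $G$, and (6.4) equals $\frac1{2\pi}\mathbb Ef(\operatorname{graph}G)$. This proves Theorem 1.3 and (6.1). $\Box$

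## 7 Proof of the main theorems

We return to the notation of Subsection 1.4. Let $\mathcal E$ be the event in Theorem 1.2. By passing to subsequences we may assume that $v/L^{4/3}$ converges in $[0,\infty]$ and that $v/L^2$ converges. We may also assume that each of the two indicators in $\Pi_0,\Pi_1$ is constant. Put $\Lambda=\max(\sqrt v,L^{2/3})$, so that $\Pi_0+\Pi_1\ge e^{-C\Lambda}$.

Choose a cut-off $r_0$ as follows. If $v=O(L^{4/3})$, take $r_0=\epsilon L^{2/3}$ with $\epsilon$ so small that $v/\Sigma\le3\tau/(4mr_0)$. Otherwise take $r_0=R/2$.

Classify configurations by the relevant contour of largest radius, which is almost surely unique. By (1.1),
$$\mathbb P(\mathcal E)\sim\mathbb P_{\emptyset,r_0}(\mathcal E)+\int_{\substack{\theta\text{ relevant}\\ r(\theta)>r_0,\ |\theta|\le C_1\Lambda}}\mathbb P_{\theta,r(\theta)}(\mathcal E)\,\nu(d\theta).\tag{7.1}$$
In the integrand, $\mathcal E$ refers to the configuration with $\theta$ added. We have omitted the contours with $|\theta|>C_1\Lambda$. By (2.3), for large $C_1$ they contribute $o(\Pi_0+\Pi_1)$.

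### 7.1 Configurations without a droplet

If $v=O(L^{4/3})$, apply (3.3) with $h=v/\Sigma$. For $v\le1.1v_c$, the first term of (7.1) is asymptotic to $w\Pi_0$, and it comes from configurations with no large contour. For $v>1.1v_c$ it is $o(\Pi_1)$, because $I(0)\ge I(R)+cL^{2/3}$.

If $v\gg L^{4/3}$, apply (3.2) with $h=3\tau/(2mR)$. The first term is then at most $e^{-3\pi\tau R(1+o(1))}$. This is $o(\Pi_1)$, because $I(R)\sim2\pi\tau R$.

### 7.2 Localising the radius

Define
$$\Psi(r)=2\pi\tau r+\max_{0\le h\le3\tau/(4mr)}\big[h(v-2\pi mr^2)-\Sigma h^2/2\big].$$
For the contours in (7.1) and these values of $h$, we have $h|\theta|=O(1)$. So the last integral in (3.1) affects (3.2) only by a bounded factor. The function $\Psi$ has bounded derivative on $[r_0,C\Lambda]$. By Theorem 1.3, the contours with $r(\theta)\in[j,j+1]$ therefore contribute at most
$$CL\Lambda^{-3/2}e^{-\Psi(j)}.\tag{7.2}$$

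Differentiation shows that:

- $\Psi=I$ where $-\pi\tau\le I'\le2\pi\tau$;
- $\Psi'=2\pi\tau$ where $I'>2\pi\tau$;
- $\Psi'\le-\pi\tau$ where $I'<-\pi\tau$.

So $\Psi$ has the same local minima and the same minimal values as $I$.

If $v<0.9v_c$, rescaling by $L^{2/3}$ gives $\Psi\ge I(0)+cL^{2/3}$ on $[r_0,\infty)$. The integral in (7.1) is then $o(\Pi_0)$.

Let $v\ge0.9v_c$. The convex function $I'$ has two positive zeros, $R_-\le(1-c)R$ and $R$. On a range $|r-R|\le cR$ we have $I''\asymp R^2/L^2$. It follows that
$$\Psi(r)\ge I(R)+c\,|r-R|R/L-C\qquad(r\ge R_-).$$
The range $[r_0,R_-]$ is empty unless $v=O(L^{4/3})$. On it $\Psi\ge I(0)+cL^{2/3}$, so it contributes $o(\Pi_0+\Pi_1)$.

Since $\Pi_1\asymp LR^{-3/2}(L/R)e^{-I(R)}$, summing (7.2) shows that the radii with $|r-R|>XL/R$ contribute at most $Ce^{-cX}\Pi_1+o(\Pi_0+\Pi_1)$.

### 7.3 The contribution of the droplet

Let $|r(\theta)-R|\le XL/R$. The bounds just obtained hold for each position of the barycentre, and they allow dominated convergence. By Theorem 1.3 and (6.1), we may assume that $\theta$ is within $o(R)$ of a circle and that $S(\theta)=o(R)$. Put $\operatorname{bar}\theta=Lz$ and $\varrho=\lim R/L<1$.

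Suppose first that $|z|>1-\varrho$. If $\varrho=0$, then $\theta$ is not relevant. If $\varrho>0$, an area of at least $cL^2$ of its interior lies outside $B_L$. Then (3.1) and (3.2), with $h=h_*$, gain a factor $e^{-cL}$. So these positions do not contribute.

Suppose now that $|z|<1-\varrho$. Then $\theta$ lies inside $B_L$, at distance at least $cL$ from the boundary. By (3.1), the event $\mathcal E$ is that of (3.3) with
$$y=v-2\pi mr(\theta)^2-S(\theta)+o(1)=\Sigma h_*+O(L).$$
We have $h_*S(\theta)\to0$ and $R^2h_*^3\to0$. Therefore
$$\mathbb P_{\theta,r(\theta)}(\mathcal E)\sim\frac w{\sqrt{2\pi\Sigma}}\exp\Big(2\pi\tau r(\theta)-I(r(\theta))+\frac{\pi\chi_3L^2}6h_*^3\Big).\tag{7.3}$$
By Lemma 3.1, with conditional probability tending to one, no other contour is large.

Apply Theorem 1.3 on intervals of radii of arbitrarily small length $d$, and let $X\to\infty$. The integral in (7.1) becomes, up to $o(\Pi_0+\Pi_1)$,
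$$\pi(L-R)^2\cdot\frac1{2\pi}\Big(\frac\tau R\Big)^{3/2}\frac w{\sqrt{2\pi\Sigma}}\;e^{-I(R)+\pi\chi_3L^2h_*^3/6}\int e^{-I''(R)u^2/2}du=w\Pi_1 .$$
The cubic term of $I$ does not matter here, since $I'''(R)(L/R)^3=O(L/R^2)\to0$.

The right side of (7.3) depends neither on $z$ nor on the profile. So the barycentre is asymptotically uniform and independent of the profile, whose limit law is given by Theorem 1.3. This proves Theorem 1.2. $\Box$

### 7.4 The one-sided constraint

Fix $a<a'<2\pi m$. Repeat the upper bounds of Subsections 7.1 and 7.2 with $v=a'L^2$, using the first inequality of (3.2). They show that an excess above $a'L^2$ has probability at most $L^Ce^{-I(R)}$, with $I(R)$ evaluated at $a'L^2$. This is exponentially smaller than the expression in Theorem 1.1.

Sum Theorem 1.2 over unit windows between $aL^2$ and $a'L^2$. The derivative of $I(R)$ with respect to $v$ is $h_*\asymp1/L$. The sum is therefore asymptotic to $\Pi_1/h_*$ evaluated at $v=aL^2$, and it is carried by excesses $aL^2+O(L)$.

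At $v=aL^2$, the relation $2\pi mR^2+\Sigma h_*=2\pi m\varrho^2L^2$ gives $R=\varrho L+O(1)$ and
$$I(R)=2\pi\tau\varrho L-\tfrac12\Sigma h_*^2+o(1),\qquad\Sigma I''(R)\sim(4\pi mR)^2,\qquad L^2h_*^3\to0 .$$
Thus
$$\frac{\Pi_1}{h_*}\sim\frac{(L-R)^2\sqrt\tau}{4\pi R^{3/2}}\exp\Big(-2\pi\tau\varrho L+\frac{\pi\chi_2\tau^2}{8m^2\varrho^2}\Big),$$
which is the stated formula.

The conditional law is a mixture of the conditional laws in Theorem 1.2, so the statements about $\theta$ carry over. Finally, moving the centre of a circle by $\sqrt{\varrho L/\tau}\,y$ changes the rescaled radial deviation from it by $-y_1\cos\vartheta-y_2\sin\vartheta+o(1)$. This gives the limit law of the Hausdorff distance and completes the proof of Theorem 1.1. $\Box$
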